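# Orbifold completion of 3-categories is idempotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carqueville and Müller associated to a Gray category with duals $\mathcal T$ a Morita 3-category $\mathcal T_{\rm orb}$ of orbifold data. They proved that its 1- and 2-morphisms have adjoints, and conjectured a universal property which implies $(\mathcal T_{\rm orb})_{\rm orb}\simeq\mathcal T_{\rm orb}$. We prove this conjecture. Starting from any Gray category with duals, we complete its Hom 2-categories and then pass to orbifold data. The result is again equivalent to a Gray category with duals, all of its orbifold data split, and it is universal with this property at the level of functor 3-categories. As an application, every orbifold datum in Calabi–Yau categories is a spherical multifusion category.

## 1 Introduction and summary

A generalised orbifold of a defect TQFT is computed by filling bordisms with a foam of defects. Labels for which the result does not depend on the foam are called *orbifold data* [CRS]. Adjoining all of them to the higher category of defects should be a completion, so that orbifolding twice gives nothing that cannot be reached in one step. In dimension two this is the theorem of Carqueville and Runkel [CR] that $\mathcal B_{\rm orb}$ is pivotal and $(\mathcal B_{\rm orb})_{\rm orb}\simeq\mathcal B_{\rm orb}$.

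In dimension three, defects form a Gray category with duals $\mathcal T$ [BMS, CMS]. Assuming that certain (co)limits exist, Carqueville and Müller construct $\mathcal T_{\rm orb}$ and show that its 1- and 2-morphisms have adjoints [CM, Thm. 1.1]. For $\mathcal T$ with orbifold complete Hom 2-categories, they propose that $\mathcal T_{\rm orb}$ is the universal 3-category in which orbifold data split [CM, Sect. 4.2.2]. The mere existence of adjoints does not suffice even to form $(\mathcal T_{\rm orb})_{\rm orb}$, since orbifold data depend on a coherent choice of them.

To our knowledge these questions have remained open. The later treatments of orbifold, unitary and idempotent completion in [CL, CFHPS, Ka] concern 2-categories, while the higher-dimensional picture in [CL, Mü] is conjectural. Our main result settles the 3-dimensional case.

We first construct a local completion $\mathcal T\to\mathcal T^{\rm loc}$, and call $\mathcal T$ *locally complete* if it adds nothing. If $\mathcal T$ is *spatial*, meaning that its duality $\#$ is pivotal, local completeness says precisely that idempotents and 2-dimensional orbifold data split in the Hom 2-categories. In general these carry two pivotal structures, exchanged by $\#$, and we complete with respect to both at once. A locally complete 3-category is *complete* if its 3-dimensional orbifold data split.

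**Theorem 1.1.** Let $\mathcal T$ be any Gray category with duals, and put $\widehat{\mathcal T}:=(\mathcal T^{\rm loc})_{\rm orb}$.

1. $\widehat{\mathcal T}$ has a canonical duality structure, with which it is equivalent to a Gray category with duals. It is spatial if $\mathcal T$ is.
2. $\widehat{\mathcal T}$ is complete.
3. For every complete $\mathcal V$, restriction is an equivalence of 3-categories of pivotal 3-functors,
$$\operatorname{Fun}^{\rm piv}(\widehat{\mathcal T},\mathcal V)\xrightarrow{\ \simeq\ }\operatorname{Fun}^{\rm piv}(\mathcal T,\mathcal V).$$
4. The inclusion $\widehat{\mathcal T}\to\widehat{\mathcal T}_{\rm orb}$ is an equivalence with a pivotal inverse.

If $\mathcal T$ is locally complete, then $\widehat{\mathcal T}\simeq\mathcal T_{\rm orb}$, and hence $(\mathcal T_{\rm orb})_{\rm orb}\simeq\mathcal T_{\rm orb}$.

No linearity, finiteness or existence of colimits is assumed. The last equivalence also holds without local completeness, provided that idempotents split and relative products can be chosen with projections of quantum dimension one (Corollary 4.10). The axioms of [CM] are given as pictures, and Section 4.1 records the formulas by which we read them. We do not address dimensions above three.

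The proof separates Morita theory from duality. In the plain Morita 3-category an orbifold datum is the monad of an adjunction $X\dashv Y$, and the associators of all its modules are tensorators involving the counit. The orbifold axioms then say that the two-sided adjunctions induced by this counit are the pivotal ones. This property can be followed through every construction by a cancellation argument.

The non-pivotal input comes from [DR, GJF, Dé2, CM], and the strictification follows Schaumann [Sc1]. Treating pivotality as extra structure on a Karoubi completion is the viewpoint of [CL] in dimension two, and our normalisations generalise the module traces of [Sc3].

In Section 5 we use the splitting of orbifold data to show that those in Calabi–Yau categories are spherical. This answers a question raised in [CM, Sect. 5.1.3].

## 2 Background and local completion

In Sections 2.1 and 2.2 we recast pivotal 2-categories and their completion in terms of two-sided adjunctions. Section 2.3 gives a flexible description of Gray categories with duals, and Section 2.4 constructs $\mathcal T^{\rm loc}$.

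Functors and transformations are weak, and we freely replace 3-categories by equivalent Gray categories. In a 3-category, juxtaposition denotes composition of 1-morphisms and whiskering, and $\circ$ denotes composition of 2-morphisms. Functor 3-categories are taken in the theory of $\infty$-categories enriched in 2-categories, which Gray categories present [La, GH, Ha]. From this theory we use change of enrichment, the Yoneda lemma and Kan extensions [GH, Hi, He].

### 2.1 Orientations and pivotal squares

An *orientation* of a 1-morphism $f\colon x\to y$ in a 2-category is a 1-morphism $f^\vee$ with adjunctions $f\dashv f^\vee\dashv f$, up to isomorphism. If orientations of $f$ exist, they form a torsor over $\operatorname{Aut}(f)$, which acts on one of the two adjunctions. Orientations can be composed, compatibly with these actions. They pass from $f$ to $f^\vee$, and they are transported by 2-isomorphisms and 2-functors.

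For $s\in\operatorname{End}(1_x)$ let $\operatorname{tr}_f(s)\in\operatorname{End}(1_y)$ be the closed $f$-loop around $s$, and put $\dim f:=\operatorname{tr}_f(1)$. Then
$$\dim(g\circ f)=\operatorname{tr}_g(\dim f).\tag{2.1}$$
An oriented $f$ is a *cover* if $\dim f=1$.

A *pivotal structure* chooses a *standard* orientation for every 1-morphism, compatibly with composition and identities, such that left and right mates of all 2-morphisms agree. Standard orientations are preserved by 2-isomorphisms and by $(-)^\vee$. We use them unless another orientation is specified. A 2-functor is *pivotal* if it preserves them, and a *pivotal equivalence* is an invertible 1-morphism which is a cover.

**Lemma 2.1.**

1. If $f$ is a cover, an orientation of $g$ is determined by the one it induces on $g\circ f$, and likewise for $f^\vee\circ g$.
2. A 2-functor which is faithful on 2-morphisms is injective on orientations.
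3. In a pivotal 2-category, if $g\circ f\cong f'$ and $f,f'$ are covers, then $g$ is a cover.

*Proof.* For a cover $f$, the identity $1_y$ is a retract of $f\circ f^\vee$. Hence $(-)\circ f$ and $f^\vee\circ(-)$ are faithful. Parts 1 and 2 now follow from the torsor description, and part 3 follows from (2.1). ∎

A *square* is a 2-isomorphism $\alpha\colon k\circ f\cong f'\circ h$. It is *compatible* with orientations of $(f,f')$ if the mate $f'^\vee\circ k\to h\circ f^\vee$ of $\alpha$ is inverse to the mate $h\circ f^\vee\to f'^\vee\circ k$ of $\alpha^{-1}$. Equivalently, $\alpha$ extends to a morphism of two-sided adjunctions.

**Lemma 2.2.**

1. The naturality square of a transformation $\Phi\Rightarrow\Psi$ at an oriented $f$ is compatible with $(\Phi f,\Psi f)$.
2. Suppose $k$ is a cover for some orientation. Given an orientation of $f$, at most one orientation of $f'$ is compatible with $\alpha$.
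3. In a pivotal 2-category, $\alpha$ is compatible with $(f,f')$ if and only if $\alpha^{-1}$ is compatible with $(h,k)$.

*Proof.* In part 1 the two mates are the naturality isomorphism at $f^\vee$ and its inverse. In part 2, changing the orientation of $f'$ by an automorphism $r$ of $f'^\vee$ multiplies exactly one mate by $r\circ k$, and $(-)\circ k$ is faithful. In part 3 the mates along $(h,k)$ are the rotations by $180^\circ$ of the mates along $(f,f')$, and this rotation preserves inverses. ∎

A square as in part 3 is called *pivotal*. This is the bi-invertibility familiar from planar algebras [Jo].

### 2.2 Normalisations

A 2-category is *Karoubi complete* if idempotent 2-morphisms and condensation monads split. Splittings are essentially unique, and they are absolute limits and colimits. Every 2-category $\mathcal B$ has a Karoubi completion $\overline{\mathcal B}$, and
$$\operatorname{Fun}(\overline{\mathcal B},\mathcal D)\simeq\operatorname{Fun}(\mathcal B,\mathcal D)$$
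for Karoubi complete $\mathcal D$ [GJF, Dé1, Ka]. A cover $f\colon x\to y$ exhibits $y$ as the splitting of $f^\vee\circ f$.

Now let $\mathcal B$ carry two pivotal structures $p$ and $q$, possibly equal. They extend uniquely to retracts of 1-morphisms. *Whenever two pivotal structures are present, an orientation means a pair of orientations. The words standard, cover and pivotal then refer to both members, unless prefixed by $p$ or $q$.*

A *chart* for $y\in\overline{\mathcal B}$ is a cover $f\colon x\to y$ such that $x\in\mathcal B$ and $f^\vee\circ f$ is standard.

**Lemma 2.3.** Let $f,f'$ be charts for $y,y'$. Every $g\colon y\to y'$ has exactly one orientation for which $f'^\vee\circ g\circ f$ is standard. These orientations define two pivotal structures on the 2-category of objects with a chart.

*Proof.* We treat $p$ and $q$ separately. For a cover $f$, the composite $P=f^\vee\circ f$ is a $\Delta$-separable Frobenius algebra, oriented by its Frobenius pairing. This orientation is standard exactly if $P$ is symmetric. The assignment $g\mapsto f'^\vee\circ g\circ f$ identifies morphisms with bimodules, so we obtain a fully faithful 2-functor to the orbifold completion of [CR].

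That completion is pivotal, contains $\mathcal B$ pivotally, and orients the module $P$ corresponding to $f$ by its Frobenius structure, see [CM, Thm. 2.5]. Thus charts are standard, which gives existence. Uniqueness is Lemma 2.1(1). ∎

Two charts $f,f'$ for $y$ are *equivalent* if $f'^\vee\circ f$ is standard, that is, if $1_y$ is a pivotal equivalence between them. An equivalence class is a *normalisation* of $y$. Normalised objects form a 2-category $\mathcal B^{\rm nor}\supset\mathcal B$ with two pivotal structures. Normalisations can be transported along equivalences, and an equivalence preserves them if and only if it is pivotal.

**Lemma 2.4.**

1. Let $z$ be normalised, and let $f\colon z\to y$ be a cover with $f^\vee\circ f$ standard. Then exactly one normalisation of $y$ makes $f$ standard.
2. A pivotal 2-functor $\mathcal B\to\mathcal D^{\rm nor}$ extends to a pivotal 2-functor on $\mathcal B^{\rm nor}$. A natural equivalence between such extensions whose components are pivotal on $\mathcal B$ has pivotal components everywhere.
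3. A 1-morphism has at most one $p$-orientation satisfying the chart conditions for $p$. Hence if $p=q$ on $\mathcal B$, then $p=q$ on $\mathcal B^{\rm nor}$, and $\mathcal B^{\rm nor}$ is the orbifold completion of $\mathcal B$ after splitting idempotents.

*Proof.* 1. If $h$ is a chart for $z$, then $f\circ h$ is a chart for $y$. By Lemma 2.1(1), $f$ is standard precisely for the normalisation it represents.

2\. Extend the functor $\Phi$ to Karoubi completions, and normalise $\Phi y$ by applying part 1 to the image of a chart. Lemma 2.1(1) shows that the extension is pivotal. For a natural equivalence $\tau\colon\Phi\Rightarrow\Psi$, apply Lemma 2.1(3) to $\tau_y\circ\Phi f\cong\Psi f\circ\tau_x$.

3\. Given the adjunction $f\dashv f^\vee$, the other adjunction is determined by the counit of $f^\vee\circ f$. The counit of a $\Delta$-separable symmetric Frobenius algebra is the pivotal partial trace of its multiplication, cf. [FRS]. Indeed, computing this trace with the Frobenius pairing gives the counit composed with $\mu\Delta=1$. ∎

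### 2.3 3-categories with duals

An *adjunction* $M\dashv M'$ in a 3-category has a unit $\eta\colon1\to M'M$, a counit $\varepsilon\colon MM'\to1$ and invertible cusps. The cusps can be chosen to satisfy the swallowtail relations [Ps]. If $\eta$ and $\varepsilon$ are oriented, the *reverse* adjunction $M'\dashv M$ has unit $\varepsilon^\vee$ and counit $\eta^\vee$.

Given also $N\dashv N'$, the *mate* $f^\#\colon N'\to M'$ of $f\colon M\to N$ is determined by
$$\varepsilon_M\circ(Mf^\#)\cong\varepsilon_N\circ(fN').\tag{2.2}$$
Taking mates is a fully faithful 2-functor reversing $\circ$, so it transports orientations. It commutes with 3-functors, and with whiskering if composite adjunctions are used.

Suppose that the Hom 2-categories have pivotal structures preserved by whiskering. Then taking mates along the reverse adjunctions is inverse to taking mates, as a 2-functor. This is the isomorphism $\Theta\colon\#\#\cong\mathrm{id}$ of [BMS], recalled in [CM, Sect. 2.2].

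Since composition of 1-morphisms is a 2-functor of two variables, *tensorators preserve composite orientations*. They are also naturality squares, so Lemma 2.2(1) applies to them.

**Definition 2.5.** A *pivotal 3-category* is a Gray category whose Hom 2-categories carry two pivotal structures $p,q$ preserved by whiskering, together with a class of *standard adjunctions* such that:

- **(P1)** Every 1-morphism is the left adjoint in a standard adjunction.
- **(P2)** The class contains the identity adjunctions, and is closed under composition, reversal and transport along pivotal equivalences.
- **(P3)** Mates along standard adjunctions interchange $p$ and $q$.

Borrowing a term of [BMS], we call it *spatial* if $p=q$.

Unlike the notion in [Sc2], this remembers the duals of 1-morphisms. By (P3) applied to an identity, the comparison between two standard right adjoints is a pivotal equivalence.

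**Proposition 2.6.** Every Gray category with duals is a pivotal 3-category. Conversely, every pivotal 3-category $\mathcal S$ admits an equivalence from a Gray category with duals which is surjective on objects and 1-morphisms, and which preserves and reflects standard orientations and standard adjunctions.

*Proof.* In a Gray category with duals, let $p$ be the given pivotal structure and $q$ its pullback along $\#$. Declare the adjunctions $M\dashv M^\#$ and their transports along pivotal equivalences to be standard. Then (P1) and (P2) follow from the axioms, and (P3) follows from $\Theta$.

For the converse we follow [Sc1]. For each $M$ choose a standard adjunction $M\dashv M'$ satisfying the swallowtail relations. The new 1-morphisms are composable words in letters $M^+,M^-$, which evaluate to $M,M'$. The operation $\#$ reverses a word and changes all signs.

For each 2-morphism $g$ between the values of words $w,w'$, introduce generators $g^+\colon w\to w'$ and $g^-\colon w'\to w$. They evaluate to $g$ and to a chosen representative $g^\vee$ of its $p$-orientation. The new 2-morphisms are composable strings of whiskered generators, and $\vee$ reverses a string and changes all signs. The 3-morphisms and tensorators are those of $\mathcal S$. Evaluation is then an equivalence of Gray categories.

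Define the adjunction 3-morphisms of strings by whiskering and nesting those of the generators. They represent the $p$-standard orientations, so the Hom 2-categories and whiskering functors are strictly pivotal.

For the letters $M^\pm$, take $\varepsilon^-$ and $\eta^+$ as folds. As triangulators take one cusp and the $\vee$-dual of the other. For longer words, define both by the product formulas in the definition of a Gray category with duals. These are the formulas for composite adjunctions. The remaining axiom is the swallowtail relation, which is stable under composition and reversal. Finally, (P2) and (P3) show that we recover $q$ and the standard adjunctions. ∎

We may therefore work with pivotal 3-categories throughout.

### 2.4 Local completion

Karoubi completion of 2-categories is a localisation which preserves finite products. Applying it to all Hom 2-categories of $\mathcal S$ gives a 3-category $\overline{\mathcal S}$, and
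$$\operatorname{Fun}(\overline{\mathcal S},\mathcal W)\simeq\operatorname{Fun}(\mathcal S,\mathcal W)\tag{2.3}$$
whenever $\mathcal W$ is *locally Karoubi complete*, i.e. has Karoubi complete Hom 2-categories. The next observation goes back to [GJF].

**Lemma 2.7.** Let $f\colon M\to N$ be a cover between 1-morphisms of a locally Karoubi complete 3-category. If $M$ has a right or left adjoint, then so does $N$.

*Proof.* Let $M\dashv M'$, and let $N'$ split the mate of the condensation monad $f^\vee\circ f$. The equivalence $\operatorname{Hom}(MZ,V)\simeq\operatorname{Hom}(Z,M'V)$ intertwines the two monads. Splitting them gives $\operatorname{Hom}(NZ,V)\simeq\operatorname{Hom}(Z,N'V)$, naturally in $Z,V$ and compatibly with precomposition. Thus $N\dashv N'$. Left adjoints are treated dually. ∎

**Proposition 2.8.** For a pivotal 3-category $\mathcal S$, the 2-categories $\mathcal S(a,b)^{\rm nor}$ form a pivotal 3-category $\mathcal S^{\rm loc}$. It is spatial if $\mathcal S$ is.

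*Proof.* Products of charts are charts, because tensorators preserve orientations. This gives an associative and unital product of normalisations, and whiskering is pivotal by Lemma 2.4(2).

Let $f\colon M\to N$ be a chart and let $M\dashv M'$ be standard. For any adjunction $N\dashv N'$ in $\overline{\mathcal S}$, consider
$$c:=(f^\#)^\vee\colon M'\to N'$$
with its two orientations interchanged. By (P3) in $\mathcal S$, this is a chart whose class depends only on the normalisation of $N$. We call $N\dashv N'$ standard if $N'$ carries this normalisation.

Now (P1) is Lemma 2.7. Axiom (P3) follows by taking mates in the criterion of Lemma 2.3. Standard adjunctions are closed under composition because mates commute with whiskering. They are closed under reversal because applying the construction twice returns $f$, by $\Theta$. The other parts of (P2) are immediate, and the last claim is Lemma 2.4(3). ∎

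We call $\mathcal S$ *locally complete* if its idempotent 3-morphisms split and every normalised 1-morphism is pivotally equivalent to one in $\mathcal S$. By Lemma 2.4(1), $\mathcal S^{\rm loc}$ is locally complete. We identify a locally complete $\mathcal S$ with $\mathcal S^{\rm loc}$. Every right adjoint of a normalised 1-morphism then has exactly one normalisation making the adjunction standard.

**Definition 2.9.** Let $\mathcal V$ be locally complete. A *pivotal 3-functor* $\mathcal S\to\mathcal V$ is a 3-functor $F\colon\mathcal S\to\overline{\mathcal V}$ with a normalisation of each $F(M)$, such that its compositors and unitors are pivotal equivalences and it preserves standard orientations and standard adjunctions.

A *pivotal transformation* is a transformation $\tau$ with normalised components $\tau_a$ whose naturality equivalences $\tau_M$ are pivotal. Together with all modifications and perturbations, these form the 3-category $\operatorname{Fun}^{\rm piv}(\mathcal S,\mathcal V)$.

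Normalising $F(M)$ amounts to choosing it as an actual 1-morphism of $\mathcal V$, up to pivotal equivalence.

**Proposition 2.10.** Restriction $\operatorname{Fun}^{\rm piv}(\mathcal S^{\rm loc},\mathcal V)\to\operatorname{Fun}^{\rm piv}(\mathcal S,\mathcal V)$ is an equivalence.

*Proof.* By (2.3) this holds for plain functors into $\overline{\mathcal V}$. It remains to show that the extensions of pivotal functors and transformations can be made pivotal.

Lemma 2.4(2) supplies the normalisations, and shows that compositors and naturality equivalences remain pivotal. Let $N\dashv N'$ be standard, with charts $f,c$ as above. Then $Ff$ and $Fc$ are standard covers, related by taking mates. By (P3) and Lemma 2.4(1), $FN\dashv FN'$ is standard. ∎

## 3 Morita categories of separable algebras

This section involves no pivotal structures. Let $\mathcal W$ be a locally Karoubi complete 3-category.

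We call an adjunction *separable* if its counit is a cover for some orientation. We call a unital $E_1$-algebra $(A,\mu,u)$ on an object $a$ *separable* if $\mu$ is a cover for some orientation in the 2-category of $A$-bimodules. The monad of a separable adjunction is separable.

Relative products over such algebras exist and are splittings of condensation monads [Dé2, Thm. 3.1.6], so they commute with composition. These are the only colimits used to construct the Morita 3-category in [CM, Sect. 3]. Hence separable algebras and their bimodules form a 3-category $\mathcal K(\mathcal W)$. It contains $\mathcal W$ as the full subcategory of trivial algebras. It is locally Karoubi complete, since forgetting a bimodule structure creates absolute colimits.

For an object $\mathcal A=(a,A)$, the regular left and right modules are 1-morphisms $X\colon a\to\mathcal A$ and $Y\colon\mathcal A\to a$. They form a separable adjunction $X\dashv Y$ with monad $A$, whose counit $\varepsilon$ is the bimodule map $\mu$. For $N\colon\mathcal A\to\mathcal A'$, the underlying 1-morphism and its two actions are
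$$U(N)=Y'NX,\qquad\lambda_N=Y'\varepsilon'NX,\qquad\rho_N=Y'N\varepsilon X.\tag{3.1}$$
In this description the three associators of a bimodule and the two structure squares of a bimodule map are all tensorators.

**Lemma 3.1.** Let $X\colon a\to b$ and $X'\colon a'\to b'$ be left adjoints in separable adjunctions in $\mathcal W$, with monads $A,A'$. Then (3.1) defines an equivalence from $\mathcal W(b,b')$ to the 2-category of $A'$-$A$-bimodules.

If $a=a'$ and $A\simeq A'$ as algebras, there is an essentially unique $E\colon b\to b'$ with $EX\simeq X'$ as right modules, and $E$ is an equivalence.

*Proof.* By adjunction,
$$\operatorname{Hom}(X'MY,N)\simeq\operatorname{Hom}(M,U(N))\simeq\operatorname{Hom}_{A',A}(A'MA,U(N)).$$
Every $N$ receives the cover $\varepsilon'N\varepsilon$ from $X'U(N)Y$. Since splittings are absolute, the functor is fully faithful. The same cover, formed in $\mathcal K(\mathcal W)$, shows that every bimodule splits a condensation monad on a free one. As $\mathcal W(b,b')$ is Karoubi complete, the functor is essentially surjective.

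Taking one of the adjunctions to be an identity gives $E$, and also $E'$ with $E'X'\simeq X$. Then $E'EX\simeq X$ as right modules, so $E'E\simeq1$. Likewise $EE'\simeq1$. ∎

**Proposition 3.2.** Let $\mathcal S\subset\mathcal S'$ be a full sub-3-category. Suppose that for each $b\in\mathcal S'$ there is a separable adjunction $X_b\dashv Y_b$ with $X_b\colon a_b\to b$ and $a_b\in\mathcal S$. Then restriction
$$\operatorname{Fun}(\mathcal S',\mathcal W)\to\operatorname{Fun}(\mathcal S,\mathcal W)$$
is fully faithful. A functor $F$ extends if each $F(Y_bX_b)$ is the monad of a separable adjunction in $\mathcal W$. The extension sends $X_b\dashv Y_b$ to this adjunction, up to equivalence.

*Proof.* Embed $\mathcal W$ by Yoneda into the 3-category $\mathcal P$ of presheaves with Karoubi complete values. Karoubi complete 2-categories are closed under weighted limits. Hence $\mathcal P$ is locally Karoubi complete and admits right Kan extensions.

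Since $\mathcal S\subset\mathcal S'$ is full, right Kan extension is a fully faithful right adjoint to restriction of $\mathcal P$-valued functors. Restriction also reflects equivalences: if a transformation is invertible at $a_b$, its component at $b$ is the equivalence $E$ of Lemma 3.1. Thus
$$\operatorname{Fun}(\mathcal S',\mathcal P)\simeq\operatorname{Fun}(\mathcal S,\mathcal P).$$
This proves full faithfulness.

If $G$ extends $F$, then $G(X_b)\dashv G(Y_b)$ is separable with monad $F(Y_bX_b)$. By Lemma 3.1 it is equivalent to the given adjunction in $\mathcal W$, so $G$ lands in $\mathcal W$. ∎

## 4 Orbifold completion of 3-categories

In Section 4.1 we simplify the defining conditions of $\mathcal S_{\rm orb}$. Sections 4.2–4.4 then establish its duality structure, its completeness and its universal property. Throughout, $\mathcal S$ is a locally complete pivotal 3-category.

### 4.1 Orbifold data and their bimodules

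Write $M^\#$ for a standard right adjoint of $M$, with counit $\widetilde{\rm ev}\colon MM^\#\to1$ and reverse counit ${\rm ev}\colon M^\#M\to1$. Bending the $M$-sheets turns a right action on $M$ into a left action on $M^\#$, characterised by $\widetilde{\rm ev}$ being balanced. Left actions are bent in the same way using $\rm ev$.

The conditions of [CM, Def. 4.1] consist of the pentagon, three pairs of lens moves and three bubble moves. One pair of lens moves says that the associator $\alpha$ is invertible. In formulas, an *orbifold datum* is an algebra $(A,\mu,u)$ in $\mathcal S$ such that:

- **(A1)** The square $\alpha$ is $p$-pivotal, and $\mu$ is a $p$-cover.
- **(A2)** The associator of the bent left module $A^\#$ is $p$-pivotal.
- **(A3)** Both $\mu_1=({\rm ev}\,A)\circ(A^\#\mu^\vee)$ and $\mu_2=(A\,\widetilde{\rm ev})\circ(\mu^\vee A^\#)$ are $p$-covers.

The corresponding moves around an $A'$-$A$-bimodule $M$, imposed in [CM, Def. 4.4], are:

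- **(B1)** The left and right associators of $M$ are $p$-pivotal.
- **(B2)** The middle associator is $p$-pivotal. The actions $\lambda,\rho$ and their versions $A'^\#M\to M$ and $MA^\#\to M$, formed as in (A3), are $p$-covers.
- **(B3)** The left and right associators of $M^\#$ are $p$-pivotal.

Finally, the conditions (T6) and (T7) of [CM] on a bimodule map say:

- **(C)** Its two structure squares are $p$-pivotal.

**Lemma 4.1.** Work with one of the two pivotal structures, and let $A,A'$ satisfy (A1) for it. Then these algebras are separable, and $\varepsilon$ has a unique orientation for which $\mu=Y\varepsilon X$ is standard. It is a cover. Orient all actions by (3.1). For bimodules whose underlying 1-morphisms are normalised, the following hold.

1. The left associator is pivotal if and only if $\lambda$ is standard, and likewise on the right.
2. If the actions of $N$ and $N_1$ are standard, then every bimodule map $g\colon N\to N_1$ has pivotal structure squares. It has exactly one orientation for which $U(g)$ is standard.

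*Proof.* We use doctrinal adjunction [Ke], in the form of [CM, Lem. 4.11]: if the structure squares of a bimodule map are pivotal, its standard orientation lifts to bimodules. The lift is unique by Lemma 2.1(2). Both structure squares of $\mu$ are $\alpha$, read in its two directions. This gives the first claims, by Lemma 2.2(3).

1\. The left associator is a naturality square at $\varepsilon'$. It is therefore compatible with the induced orientations of $(\mu'U(N),\lambda)$, the first of which is standard. Its side $k$ is the cover $\lambda$, so the claim follows from Lemma 2.2(2).

2\. The left structure square of $g$ is also a naturality square at $\varepsilon'$. It is compatible with $(\lambda_N,\lambda_{N_1})$, hence pivotal. The same holds on the right, and doctrinal adjunction applies. ∎

The proof of part 1 applies equally to any adjunction with monad $A$ whose counit is a cover inducing the standard orientation of $\mu$.

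Assume (A1). Composing $X\dashv Y$ with its reverse gives the *self-adjunction* $A\dashv A$, with counit $\kappa=u^\vee\circ\mu$. It is its own reverse. Let $\theta\colon A^\#\to A$ be the comparison of right adjoints. Then
$$\widetilde{\rm ev}\cong\kappa\circ(A\theta),\qquad{\rm ev}\cong\kappa\circ(\theta A).$$
By (2.2) this implies $\theta^\#\cong\theta$. A tensorator and a cusp give
$$\mu_1\cong\mu\circ(\theta A),\qquad\mu_2\cong\mu\circ(A\theta).\tag{4.1}$$
Moreover $\theta$ is an equivalence of left modules, because $\kappa$ is balanced.

Composing in the other order gives $XY\dashv XY$. The mate of $\varepsilon$ along this adjunction and $1\dashv1$ is
$$\varepsilon^\#\cong(XY\varepsilon)\circ(XuY)\circ\varepsilon^\vee\cong\varepsilon^\vee.\tag{4.2}$$

**Proposition 4.2.** An algebra satisfying (A1) is an orbifold datum if and only if its self-adjunction is standard. In that case (A1) also holds for $q$, and (4.2) interchanges the two orientations. If $\mathcal S$ is spatial, (A2) follows from (A1) and (A3).

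*Proof.* Let $t\in\operatorname{Aut}(1_A)$ be the $p$-dimension of $\theta$. Since $\theta^\#\cong\theta$, axioms (P2) and (P3) show that the self-adjunction is standard exactly if $t=1$. In that case (A2) and (A3) follow from (A1) by transport along $\theta$ and by (4.1).

Conversely, by (2.1) and (4.1), condition (A3) says that
$$\operatorname{tr}_\mu(tA)=1=\operatorname{tr}_\mu(At).\tag{4.3}$$
If (A2) holds, Lemma 4.1 lifts the $p$-orientation of $\theta$ to left modules. Thus $t$ is left $A$-linear, meaning $\mu\circ(At)=t\circ\mu$. Hence $t=\operatorname{tr}_\mu(At)=1$.

Now let $t=1$. Applying $U$ to (4.2) gives the mate of $\mu$ along standard adjunctions. By (P3), the mate of the $p$-orientation of $\varepsilon$ therefore lifts the $q$-standard orientation of $\mu^\vee$, and this lift makes $\varepsilon$ a cover. Lemma 2.2(1) gives (A1) for $q$. Exchanging $p$ and $q$ completes the claim about (4.2).

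Finally let $\mathcal S$ be spatial, and assume only (A1) and (A3). Mates along self-adjunctions are standard mates conjugated by $\theta$. Hence the orientation of $\mu^\vee$ obtained from (4.2) differs from the standard one by insertions of $t^{\pm1}$ on its three sheets. Both orientations lift to $\varepsilon^\vee$, so
$$r=t^{-1}\circ\mu\circ(tt)$$
is an automorphism of $\mu$ as a bimodule map.

Label the sheets of the triple product by $ij$ with $0\le i<j\le3$, the three factors being $01,12,23$. Write $t_{ij}$ for $t$ inserted on the sheet $ij$. Left linearity of $r$ reads $t_{03}^{-1}t_{02}t_{23}=t_{13}^{-1}t_{12}t_{23}$. Insertions on source and target sheets are central, so
$$t_{13}=t_{12}\,t_{03}\,t_{02}^{-1}.$$

Close the line $\mu A$ to a loop on both sides. Since $\alpha$ is pivotal, the left side becomes $\operatorname{tr}_\mu(At)\circ\mu=1_\mu$. By (4.3), the right side becomes $t_{03}t_{02}^{-1}$. Thus $t\circ\mu=\mu\circ(tA)$, and $t=\operatorname{tr}_\mu(tA)=1$. ∎

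Let $\mathcal K$ be the full subcategory of $\mathcal K(\overline{\mathcal S})$ on the orbifold data. Each of its 1-morphisms $N$ is covered by $X'U(N)Y$, so it has both adjoints by Lemma 2.7.

An adjunction $N\dashv N^\#$, composed with $X\dashv Y$ and $Y'\dashv X'$, induces $U(N)\dashv U(N^\#)$. Its counit is balanced by a tensorator, so the left action on $U(N^\#)$ is the bent right action of $U(N)$. Whiskering (4.2) gives
$$\lambda_N^\#\cong\rho_{N^\#}^\vee,\qquad\rho_N^\#\cong\lambda_{N^\#}^\vee,\tag{4.4}$$
with the two orientations interchanged.

We call a normalisation of $U(N)$ *admissible* if the left and right associators are pivotal for both $p$ and $q$. Equivalently, $\lambda_N$ and $\rho_N$ are standard.

**Proposition 4.3.** Conditions (B1)–(B3) are equivalent to admissibility. If $\mathcal S$ is spatial, (B1) suffices. Condition (C) holds for all maps between admissible bimodules.

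*Proof.* Assume (B1). The actions are then $p$-standard, and they are covers by (3.1). Their versions in (B2) are covers by the computation (4.1). The middle associator is $p$-pivotal by Lemma 2.2(1). Thus (B2) holds.

Identify $U(N^\#)$ with $M^\#$. By Lemma 4.1(1), its left associator is $p$-pivotal exactly if $\lambda_{N^\#}$ is $p$-standard. By (4.4) and (P3), this says that $\rho_N$ is $q$-standard. Using a left adjoint of $N$, the other half of (B3) says that $\lambda_N$ is $q$-standard. The last claim is Lemma 4.1(2). ∎

Up to pivotal equivalence of the underlying 1-morphisms, the cells of [CM, Def. 4.4] are therefore the following.

**Definition 4.4.** The objects of $\mathcal S_{\rm orb}$ are orbifold data. A 1-morphism is a 1-morphism $N$ of $\mathcal K$ with an admissible normalisation of $U(N)$. The 2- and 3-morphisms are those of $\mathcal K$. An orientation or adjunction is *standard* if its image under $U$ is.

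### 4.2 Coherent adjoints

In analogy with [CM, Def. 4.15], an *orbifold condensation* is a standard adjunction $X\dashv Y$ whose counit is a cover. Orbifold condensations are closed under composition by (2.1). Their monads are orbifold data by Lemma 2.2(1), (P2) and Proposition 4.2. An orbifold datum *splits* if it is pivotally equivalent, as an algebra, to such a monad.

**Theorem 4.5.** $\mathcal S_{\rm orb}$ is a locally complete pivotal 3-category with $\overline{\mathcal S_{\rm orb}}\simeq\mathcal K$. It contains $\mathcal S$ as a full subcategory with the same duality structure, and it is spatial if $\mathcal S$ is. Every orbifold datum of $\mathcal S$ splits in $\mathcal S_{\rm orb}$.

*Proof.* Standard orientations exist by Lemma 4.1(2). They form pivotal structures because $U$ is faithful on 3-morphisms. We will use the following fact twice.

> (∗) Let $g\colon N\to N_1$ be a cover in $\mathcal K$, with $U(N)$ admissibly normalised and $U(g^\vee\circ g)$ standard. Then the normalisation of $U(N_1)$ which makes $U(g)$ standard is admissible.

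Indeed, the tensorator $\lambda_{N_1}\circ(A'U(g))\cong U(g)\circ\lambda_N$ preserves orientations. Its right side is standard, so $\lambda_{N_1}$ is standard by Lemma 2.1(1). The same argument applies to $\rho_{N_1}$.

*Composition.* For $N\colon\mathcal A\to\mathcal A'$ and $L\colon\mathcal A'\to\mathcal A''$ in $\mathcal S_{\rm orb}$, consider the cover
$$\pi_{L,N}:=U(L\varepsilon'N)\colon U(L)U(N)\to U(LN).$$
Whiskering the tensorator $\varepsilon'^\vee\circ\varepsilon'\cong(X'Y'\varepsilon')\circ(\varepsilon'^\vee X'Y')$ gives an isomorphism of oriented 2-morphisms
$$\pi_{L,N}^\vee\circ\pi_{L,N}\cong\big(U(L)\lambda_N\big)\circ\big(\rho_L^\vee U(N)\big).$$
The right side is standard. We may therefore normalise $U(LN)$ by requiring $\pi_{L,N}$ to be standard, and this is admissible by (∗).

This product is associative. For both bracketings of a triple product, the cover obtained by applying the two counits is standard, and this determines the normalisation by Lemma 2.4(1). The identity is normalised by $U(1)=A$. It is a unit because $\pi_{1,N}=\lambda_N$ and $\pi_{N,1}=\rho_N$ are standard.

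For a standard $g\colon N\to N_1$ we have
$$U(Lg)\circ\pi_{L,N}\cong\pi_{L,N_1}\circ\big(U(L)U(g)\big)$$
as oriented 2-morphisms. Hence $Lg$ is standard by Lemma 2.1(1). Whiskering on the other side is analogous.

*Local completeness.* Every 1-morphism of $\mathcal K$ is covered by some $X'MY$ with $M$ in $\mathcal S$, and the free bimodule $A'MA$ is admissible. Thus $\overline{\mathcal S_{\rm orb}}\simeq\mathcal K$. By (∗), the target of every chart has an admissible normalisation making that chart standard.

*Adjunctions.* Given $N$ and a right adjoint $N^\#$ in $\mathcal K$, normalise $U(N^\#)$ so that $U(N)\dashv U(N^\#)$ is standard. This is admissible by (4.4), which proves (P1). Axiom (P3) holds because $U$ commutes with mates.

The identity adjunction induces the self-adjunction of $A$, which is standard. Reversal and transport commute with passing to induced adjunctions.

For composition, let $L\dashv L^\#$ and $N\dashv N^\#$ be standard. Then $U(L)U(N)\dashv U(N^\#)U(L^\#)$ is standard. By (4.2), the mate of $\pi_{L,N}$ is $\pi_{N^\#,L^\#}^\vee$ with its orientations interchanged. Hence the normalisation making $U(LN)\dashv U(N^\#L^\#)$ standard also makes $\pi_{N^\#,L^\#}$ standard. It is therefore the product normalisation, and (P2) holds.

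*Splitting.* Normalise $X$ and $Y$ by $U(X)=A=U(Y)$. The adjunction $X\dashv Y$ induces the self-adjunction, and $U(\varepsilon)=\mu$ is a cover. So this is an orbifold condensation. Since $\pi_{Y,X}=\mu$ is standard, its monad carries the given normalisation of $A$.

The claims about $\mathcal S\subset\mathcal S_{\rm orb}$ and spatiality are immediate from Definition 4.4. ∎

### 4.3 Completeness

The description of morphisms in Definition 4.4 holds for arbitrary orbifold condensations.

**Lemma 4.6.** Let $X\colon a\to b$ and $X'\colon a'\to b'$ be orbifold condensations in a locally complete $\mathcal V$, and let $N\in\overline{\mathcal V}(b,b')$. Then $U=Y'(-)X$ gives a bijection from normalisations of $N$ to admissible normalisations of $U(N)$. It reflects standard orientations, pivotal equivalences and standard adjunctions.

*Proof.* The functor $U$ is pivotal, and it is faithful on 3-morphisms by Lemma 3.1. So it reflects standard orientations and pivotal equivalences. A normalisation of $N$ induces an admissible one on $U(N)$, by (3.1).

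Conversely, let $U(N)$ be admissibly normalised, and consider the cover
$$f=\varepsilon'N\varepsilon\colon X'U(N)Y\to N.$$
Its image $U(f)\cong\lambda\circ(A'\rho)$ is standard, hence so is $f^\vee\circ f$. By Lemma 2.4(1), exactly one normalisation of $N$ makes $f$ standard. It induces the given one on $U(N)$, because $U(f)$ is standard for both. Any normalisation of $N$ inducing the given one makes $f$ standard, which proves uniqueness.

Finally, whiskering preserves standard adjunctions. It also reflects them, by the injectivity just proved applied to the right adjoint. ∎

**Theorem 4.7.** $\mathcal S_{\rm orb}$ is complete. Every object of $(\mathcal S_{\rm orb})_{\rm orb}$ is related to an object of $\mathcal S_{\rm orb}$ by a standard adjunction whose unit and counit are pivotal equivalences.

*Proof.* By Theorem 4.5 we can form $\mathcal V=(\mathcal S_{\rm orb})_{\rm orb}$. Let $\mathcal B\in\mathcal V$ be given by an orbifold datum $B$ on $\mathcal A=(a,A)$. We have orbifold condensations
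$$a\xrightarrow{\ X\ }\mathcal A\xrightarrow{\ Z\ }\mathcal B$$
with monads $A$ and $B$. Their composite $X_1=ZX$ is an orbifold condensation. Its monad $C=U(B)$ is an orbifold datum in the full subcategory $\mathcal S$. Let $X_2\colon a\to\mathcal C$ be its splitting in $\mathcal S_{\rm orb}$.

Lemma 3.1 gives an equivalence $E\colon\mathcal B\to\mathcal C$ in $\overline{\mathcal V}$ with $EX_1\simeq X_2$ as right $C$-modules. By Lemma 4.6 we can normalise $E$ so that the equivalence $EX_1\simeq X_2$ is pivotal.

Choose a standard adjunction $E\dashv E^\#$. Its unit $\eta_E$ and counit $\varepsilon_E$ are equivalences. Up to a pivotal equivalence of sources,
$$\varepsilon_{X_2}\cong\varepsilon_E\circ(E\,\varepsilon_{X_1}E^\#).$$
By Lemma 2.1(3), $\varepsilon_E$ is pivotal. The cusp $(\varepsilon_EE)\circ(E\eta_E)\cong1$ then shows that $E\eta_E$ is pivotal. So is $\eta_E$, since whiskering by $E$ is faithful.

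It follows that $EZ\colon\mathcal A\to\mathcal C$ is an orbifold condensation with monad $Z^\#E^\#EZ\simeq B$, the equivalence being pivotal. It lies in the full subcategory $\mathcal S_{\rm orb}$, so $B$ splits there. ∎

### 4.4 Universal property

**Theorem 4.8.** For complete $\mathcal V$, restriction $\operatorname{Fun}^{\rm piv}(\mathcal S_{\rm orb},\mathcal V)\to\operatorname{Fun}^{\rm piv}(\mathcal S,\mathcal V)$ is an equivalence.

*Proof.* By Proposition 3.2, restriction of plain functors into $\overline{\mathcal V}$ is fully faithful. It thus suffices to extend pivotal functors and pivotal transformations.

*Functors.* Let $F\colon\mathcal S\to\mathcal V$ be pivotal. It preserves orbifold data by Proposition 4.2. Choose a splitting of each $F(A)$, using identities for trivial algebras. Proposition 3.2 gives an extension $G\colon\mathcal S_{\rm orb}\to\overline{\mathcal V}$ which sends each $X\dashv Y$ to the chosen orbifold condensation.

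For a 1-morphism $N$ we have $U(GN)\simeq F(U(N))$ as bimodules, and the right side is admissibly normalised. This normalises $GN$ by Lemma 4.6. The same lemma shows that $G$ preserves standard orientations and standard adjunctions, and that its unitors are pivotal.

The image under $U$ of the compositor $G(L)G(N)\simeq G(LN)$ intertwines the two standard covers $\pi_{GL,GN}$ and $F(\pi_{L,N})$, whose sources are pivotally equivalent. The compositor is therefore pivotal, by Lemmas 2.1(3) and 4.6.

*Transformations.* Let $G,G'$ be pivotal functors on $\mathcal S_{\rm orb}$, and let $\tau$ be a pivotal transformation between their restrictions. It extends to a plain transformation, whose components $\tau_{\mathcal A}$ we must normalise. The naturality equivalences $\tau_X$ and $\tau_Y$ give
$$G'(A)\,\tau_a\ \simeq\ G'(Y)\,\tau_{\mathcal A}\,G(X)\ \simeq\ \tau_a\,G(A).$$
The first is an equivalence of left modules and the second one of right modules. Their composite is $\tau_A$, which is pivotal. Hence both induce the same normalisation on the middle term.

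This normalisation is admissible, since free modules have pivotal associators. It normalises $\tau_{\mathcal A}$ by Lemma 4.6, and the same lemma shows that $\tau_X$ and $\tau_Y$ are then pivotal.

For general $N$, the equivalence $\tau_{Y'NX}$ is pivotal because $Y'NX$ lies in $\mathcal S$. It is a composite of whiskerings of $\tau_X$, $\tau_N$ and $\tau_{Y'}$. So $G'(Y')\tau_NG(X)$ is pivotal, and Lemma 4.6 shows that $\tau_N$ is pivotal. ∎

**Corollary 4.9.** If $\mathcal V$ is complete, the inclusion $\iota\colon\mathcal V\to\mathcal V_{\rm orb}$ has a pivotal inverse.

*Proof.* Theorem 4.8 extends $\mathrm{id}_{\mathcal V}$ to a pivotal functor $R$ with $R\iota\simeq\mathrm{id}$. Then $\iota R$ and the identity of $\mathcal V_{\rm orb}$ have equivalent restrictions. As $\mathcal V_{\rm orb}$ is complete, they are equivalent in $\operatorname{Fun}^{\rm piv}$. ∎

*Proof of Theorem 1.1.* Put $\mathcal S=\mathcal T^{\rm loc}$. Part 1 follows from Propositions 2.6 and 2.8 and Theorem 4.5. Part 2 is Theorem 4.7. Part 3 combines Proposition 2.10 and Theorem 4.8, and part 4 is Corollary 4.9. For locally complete $\mathcal T$, the identification with $\mathcal T_{\rm orb}$ is Proposition 4.3. ∎

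For arbitrary $\mathcal T$, the cells of $\mathcal T_{\rm orb}$ are those cells of $\widehat{\mathcal T}$ whose underlying data lie in $\mathcal T$. Idempotence only needs these to be closed under composition.

**Corollary 4.10.** Suppose that idempotent 3-morphisms split in $\mathcal T$. Suppose also that relative products of 1-morphisms of $\mathcal T_{\rm orb}$ exist in $\mathcal T$ as splittings, as in [CM, Prop. 4.9], and can be chosen so that their projections are covers. Then $\mathcal T_{\rm orb}$ is a pivotal 3-category, and $\mathcal T_{\rm orb}\to(\mathcal T_{\rm orb})_{\rm orb}$ is an equivalence.

*Proof.* By Lemma 2.4(3), such a relative product carries the normalisation used in Theorem 4.5. So $\mathcal T_{\rm orb}\subset\widehat{\mathcal T}$ is closed under composition. It is closed under standard adjoints because $U(N^\#)\simeq U(N)^\#$. It contains the free bimodules $X'MY$ with $M$ in $\mathcal T$, so its local completion is a full subcategory of $\widehat{\mathcal T}$. We may therefore view $(\mathcal T_{\rm orb})_{\rm orb}$ inside $\widehat{\mathcal T}_{\rm orb}$.

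For an object $\mathcal B$ of $(\mathcal T_{\rm orb})_{\rm orb}$, the algebra $C=U(B)$ in the proof of Theorem 4.7 lies in $\mathcal T$. Hence $\mathcal C\in\mathcal T_{\rm orb}$. Both $E$ and $E^\#$ have underlying 1-morphism $C$, so they lie in $(\mathcal T_{\rm orb})_{\rm orb}$.

For any $N\colon\mathcal B\to\mathcal B'$ there is a pivotal equivalence $X_1'^\#NX_1\simeq U(E'NE^\#)$. Thus $N$ lies in $(\mathcal T_{\rm orb})_{\rm orb}$ exactly if $E'NE^\#$ lies in $\mathcal T_{\rm orb}$. This shows that $(\mathcal T_{\rm orb})_{\rm orb}$ is closed under composition and equivalent to $\mathcal T_{\rm orb}$. ∎

## 5 Application to state sum models

Splitting an orbifold datum produces a pivotal structure which is not visible in its axioms.

**Proposition 5.1.** For every orbifold datum $(a,A)$ in a locally complete pivotal 3-category, the monoidal category $\operatorname{Hom}(1_a,A)$ has a canonical pivotal structure.

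*Proof.* The adjunction $X\dashv Y$ identifies it with $\operatorname{End}(X)$, up to the order of the tensor product. The latter is an endomorphism category in a pivotal 2-category, by Theorem 4.5. ∎

Let $\mathrm{CYcat}$ be the monoidal 2-category of finite semisimple Calabi–Yau categories over an algebraically closed field of characteristic zero. Write $w_x$ for the Calabi–Yau trace of $1_x$. By [CM, Lem. 5.7], the dimension of a functor $F$ at a simple object $z$ is
$$(\dim F)_z=\sum_{y\text{ simple}}\dim\operatorname{Hom}(Fy,z)\,\frac{w_y}{w_z}.\tag{5.1}$$
We regard its delooping as a spatial pivotal 3-category, in which the standard dual of a category is its opposite with the same traces.

It is shown in [CM, Sect. 5.1.3] that orbifold data in this 3-category are rigid, and the existence of a spherical structure is left open. For related results on orbifold data in modular fusion categories, see [Mu].

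**Theorem 5.2.** Every orbifold datum $A$ in $\mathrm B\,\mathrm{CYcat}$ is a multifusion category with a canonical pivotal structure. Its left and right pivotal traces are related to the Calabi–Yau trace by
$$\operatorname{tr}_{\mathbb 1}(\operatorname{tr}_{\rm l}f)=\operatorname{tr}_x(f)=\operatorname{tr}_{\mathbb 1}(\operatorname{tr}_{\rm r}f)\qquad\text{for all }f\in\operatorname{End}(x).$$
Thus $A$ is spherical with respect to the weight $\operatorname{tr}_{\mathbb 1}$. If its unit is simple, it is a spherical fusion category.

*Proof.* Here $\operatorname{Hom}(1_a,A)=A$, so Proposition 5.1 makes $A$ rigid and pivotal. The equivalence $\theta\colon A^{\rm op}\to A$ sends an object to its dual. It is pivotal by Proposition 4.2, so (5.1) gives $w_{x^*}=w_x$.

Let $x=\mathbb 1_i\otimes x\otimes\mathbb 1_j$ be simple, where $\mathbb 1_i,\mathbb 1_j$ are simple summands of the unit. Since $U$ is pivotal, the two dimensions of $x$ are those of the functor $(-)\otimes x$ and of its adjoint, evaluated at the unit. By (5.1) they are $w_{x^*}/w_{\mathbb 1_j}$ on $\mathbb 1_j$ and $w_x/w_{\mathbb 1_i}$ on $\mathbb 1_i$.

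Applying $\operatorname{tr}_{\mathbb 1}$ gives $w_x$ in both cases. The general formula follows by semisimplicity. ∎

A scalar Euler weight in the bubble relations can be absorbed by rescaling the Calabi–Yau trace, so the conclusion also holds in that setting.
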